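# Tannaka duality beyond compact groups: the fixed points of the weakly complete group algebra adjunction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahmen and Hofmann proved that the weakly complete real group algebra functor is an equivalence from compact groups to "compactlike" Hopf algebras. We determine the largest categories on which their adjunction is an equivalence. We characterize intrinsically all topological groups that coincide with the grouplike elements of their group algebra. We characterize the corresponding Hopf algebras by the simple connectivity of a homogeneous space. The classification does not reduce to Lie quotients: there is a connected group that satisfies duality although none of its nontrivial Lie quotients does.

## 1. Introduction

Representations are real, finite-dimensional and continuous. Hom denotes continuous homomorphisms, and $G_0$ is the identity component of $G$. A group is *almost connected* if $G/G_0$ is compact. "Simply connected" includes path connected. As in [DH], weakly complete Hopf algebras are cocommutative.

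The weakly complete group algebra functor $G\mapsto\mathbb R[G]$ is left adjoint to the functor $\Gamma$ of grouplike elements [DH]. Its unit and counit are
$$\eta_G:G\to\Gamma(\mathbb R[G]),\qquad \varepsilon_A:\mathbb R[\Gamma(A)]\to A .$$
Call a topological group $G$ *reflexive* if $\eta_G$ is an isomorphism of topological groups. This says that $G$ satisfies Tannaka duality for finite-dimensional representations. Call a weakly complete real Hopf algebra $A$ *reflexive* if $\varepsilon_A$ is an isomorphism.

### Previous results

* Dahmen and Hofmann [DH, §8] proved that compact groups are reflexive. They also proved that $A$ is reflexive if $\Gamma(A)$ is compact and spans a dense subspace. They left the kernel of $\varepsilon_A$ open in general.
* Hofmann and Kramer [HK] determined the algebra structure of $\mathbb R[G]$ for compact $G$. They showed that a compact abelian group equals $\Gamma(\mathbb C[G])$ exactly when it is profinite.
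* For Lie groups there is a classical theory, starting with Harish-Chandra [HC]. For a Lie group with finitely many components, Hochschild and Mostow [HM1] showed that the algebra of representative functions is finitely generated exactly when $G/\overline{[G_0,G_0]}$ is compact. Its complex spectrum is then the universal complexification. Duality and rationality of representations for Lie groups were studied further by Sugiura [Su], Lee and Wu [LW], and Lee [Le].
* The component group of the real points of a connected algebraic group was computed by Timashev [Ti], refining work of Matsumoto and of Borovoi–Timashev.

These results assume compactness or finite dimension. We assume neither.

### New results

**Theorem A.** *A topological group $G$ is reflexive if and only if the following three conditions hold.*

* **(a)** *$G$ is almost connected and is isomorphic to a closed subgroup of a product of groups $\mathrm{GL}_n(\mathbb R)$.*
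* **(b)** $\operatorname{Hom}(G_0,\mathbb R)=0$.
* **(c)** *For every $\psi\in\operatorname{Hom}(\mathrm{PSL}_2(\mathbb R),G)$ and every representation $\pi$ of the Lie algebra $\mathfrak L(G)$, the representation $\pi\circ\mathfrak L(\psi)$ of $\mathfrak{sl}_2(\mathbb R)$ integrates to $\mathrm{PSL}_2(\mathbb R)$.*

Condition (a) makes $G$ a pro-Lie group, so $\mathfrak L(G)$ is defined. Compact groups satisfy all three conditions. The groups $\mathbb Z$, $\mathbb R$ and $\mathrm{PSL}_2(\mathbb R)$ fail only (a), only (b) and only (c), respectively.

For a weakly complete real Hopf algebra $A$, put
$$X_A=\Gamma(\mathbb C\otimes A)/\Gamma(A),$$
with the quotient topology.

**Theorem B.** *$A$ is reflexive if and only if $\operatorname{Hom}(\Gamma(A)_0,\mathbb R)=0$ and $X_A$ is simply connected.*

Every adjunction restricts to an equivalence between its fixed objects, and to no larger one. So the two theorems give the optimal form of the main theorem of [DH].

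**Corollary.** *The functors $\mathbb R[-]$ and $\Gamma$ are mutually inverse equivalences between the groups of Theorem A and the Hopf algebras of Theorem B. The adjunction is not an equivalence on any larger full subcategories.*

We also measure the failure of duality. Let $G$ satisfy (a) and (b), and let $\prod_j\mathfrak s^j$ be a Levi subalgebra of $\mathfrak L(G)$, with simple factors $\mathfrak s^j$. Let $\mathbf S^j$ be the simply connected real algebraic group with Lie algebra $\mathfrak s^j$, and put $S=\prod_j\mathbf S^j(\mathbb R)$. The inclusion of the Levi subalgebra integrates to a homomorphism $\sigma:S\to G$ (see §4). Define
$$D=\ker\sigma,\qquad P=\{z\in Z(S): z=\varphi(-1)\text{ for some }\varphi\in\operatorname{Hom}(\mathrm{SL}_2(\mathbb R),S)\}.$$
Lemma 8 shows that $P$ is a product of groups of order at most 2, and computes it from the restricted root systems.

**Theorem C.**

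1. *If $G$ satisfies (a) and (b), then $\eta_G$ is a closed embedding, and the coset space $\Gamma(\mathbb R[G])/\eta_G(G)$ is in bijection with $D\cap P$. Condition (c) is equivalent to $D\cap P=1$.*
2. *If $\operatorname{Hom}(\Gamma(A)_0,\mathbb R)=0$, then the kernel of the map $\Gamma(\mathbb C\otimes\mathbb R[\Gamma(A)])\to\Gamma(\mathbb C\otimes A)$ induced by $\varepsilon_A$ is isomorphic to $\pi_1(X_A)$.*

For Lie groups, the role of (b) and the rationality arguments in Lemmas 3 and 4 are classical; compare [HM1, LW]. What is new is the classification of all fixed objects on both sides, and Theorem C in this generality. I have also not found criterion (c), or the criterion in terms of $X_A$, in the literature on Lie groups. Section 8 shows that Theorem A cannot be obtained by taking limits of reflexive Lie quotients.

## 2. Background

### Group schemes

Bold letters denote affine group schemes over $\mathbb R$. We write $\mathcal O(\mathbf G)$ for the coordinate ring, $\mathbf G^\circ$ for the Zariski identity component, and a bar for complex conjugation on $\mathbf G(\mathbb C)$.

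Each $\mathbf G$ is a directed limit $\varprojlim\mathbf G_k$ of linear algebraic groups with surjective transition morphisms. Then $\mathcal O(\mathbf G)=\bigcup_k\mathcal O(\mathbf G_k)$, and the projections $p_k:\mathbf G(\mathbb C)\to\mathbf G_k(\mathbb C)$ are surjective [HM2]. Groups of points carry the limit of the Lie group topologies. We write $x_k=p_k(x)$.

Let $R(G)$ be the Hopf algebra of representative functions of a topological group $G$, that is, the span of the matrix coefficients of its representations. The *hull* of $G$ is $\mathbf A(G)=\operatorname{Spec}R(G)$. The results of [DH, §§6–7] (see also [HK, Theorem 2.4]) give the following dictionary.

* A weakly complete real Hopf algebra $A$ corresponds to $\mathbf G=\operatorname{Spec}A'$. One has $\Gamma(A)=\mathbf G(\mathbb R)$ and $\Gamma(\mathbb C\otimes A)=\mathbf G(\mathbb C)$.
* $\mathbb R[G]$ corresponds to $\mathbf A(G)$, and $\eta_G$ is evaluation.
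* $\varepsilon_A$ is dual to the restriction map $\mathcal O(\mathbf G)\to R(\mathbf G(\mathbb R))$.

### Standard facts

**(F1)** The real points of an algebraic group have finitely many components. Compact subgroups of $\mathrm{GL}_n(\mathbb R)$ are algebraic. The derived algebra of a linear Lie algebra is algebraic, as is a Lie algebra generated by algebraic ones. Algebraic Lie algebras are closed under Jordan decomposition. For the statements on Lie algebras see [Bo, §§4, 7].

**(F2)** Let $\mathbf S$ be semisimple and simply connected. Then $\mathbf S(\mathbb C)$ is simply connected, and $\mathbf S(\mathbb R)$ is connected (É. Cartan; see [BT, 4.7]). Hence $\mathbf S(\mathbb C)/\mathbf S(\mathbb R)$ is simply connected. Every homomorphism from $\operatorname{Lie}\mathbf S$ to the Lie algebra of a linear algebraic group integrates to a unique algebraic morphism.

**(F3)** Closed subgroups of products of Lie groups are pro-Lie groups. A pro-Lie algebra is the semidirect sum of its prosolvable radical and a closed Levi subalgebra. The latter is a product of finite-dimensional simple Lie algebras [HoM, Chapters 3 and 7].

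**(F4)** A pro-Lie group is almost connected if and only if each of its Lie quotients has finitely many components [DH2].

We repeatedly use that a directed inverse limit of nonempty finite sets is nonempty.

## 3. Admissible pairs

Let $\mathbf G=\varprojlim\mathbf G_k$, and put $\mathfrak g_k=\operatorname{Lie}\mathbf G_k$ and $\mathfrak g=\varprojlim\mathfrak g_k$. Call a closed subgroup $G\subseteq\mathbf G(\mathbb R)$ *full* if each $G_k:=p_k(G)$ is open in $\mathbf G_k(\mathbb R)$. We write
$$\operatorname{res}:\mathcal O(\mathbf G)\to R(G)$$
for restriction. Call $(\mathbf G,G)$ *admissible* if $G$ is full and $\operatorname{Hom}(G_0,\mathbb R)=0$.

**Lemma 1.** *The group $\mathbf G(\mathbb R)$ is full. Every full subgroup $G$ has the following properties.*

1. *$G=\varprojlim G_k$, $G_0=\varprojlim(G_k)_0$ and $\mathfrak L(G)=\mathfrak g$. The group $G_0$ is topologically generated by $\exp\mathfrak g$ and maps onto each $(G_k)_0$.*
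2. *Every continuous homomorphism from $G$, respectively $G_0$, to a Lie group factors continuously through some $G_k$, respectively $(G_k)_0$.*
3. *$G$ satisfies (a).*

*Proof.* The maps $\mathfrak g\to\mathfrak g_k$ are surjective, being dual to the injections $\mathfrak g_k^*\to\varinjlim\mathfrak g_l^*$. So the connected subgroup $E$ generated by $\exp\mathfrak g$ maps onto each $\mathbf G_k(\mathbb R)_0$. In particular $\mathbf G(\mathbb R)$ is full.

Let $G$ be full. Since it is closed, $G=\varprojlim G_k$, and hence $\mathfrak L(G)=\mathfrak g$. The closed subgroup $\varprojlim(G_k)_0$ contains $G_0$, and it contains $E$ as a dense subgroup. It therefore equals $G_0$. This proves (1).

The transition maps $G_l\to G_k$ are open and the maps $G\to G_l$ are onto. Hence each $G\to G_k$ is open. A Lie group has no small subgroups, so a continuous homomorphism from $G$ to a Lie group kills some $G\cap\ker p_k$. It then factors continuously through $G_k$. The same argument applies to $G_0$, which proves (2).

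By (2) and (F1), Lie quotients of $G$ have finitely many components. So $G$ is almost connected by (F3) and (F4). It is closed in $\prod_k\mathbf G_k(\mathbb R)$, which proves (3). ∎

**Lemma 2.** *Let $G$ be full and let $\operatorname{res}$ be surjective.*

1. *For every representation $\tau$ of $(G_k)_0$ there is $l\ge k$ such that the pullback of $\tau$ to $(G_l)_0$ extends to an algebraic representation of $\mathbf G_l^\circ$.*
2. *The pair $(\mathbf G,G)$ is admissible.*

*Proof.* (1) Induce $\tau$ from the finite index subgroup $(G_k)_0$ to $G_k$. This shows that the matrix coefficients of $\tau$ extend to representative functions of $G_k$. By hypothesis, these come from some $\mathcal O(\mathbf G_l)$. We obtain a regular matrix-valued function on $\mathbf G_l^\circ$. It is a representation because $(G_l)_0$ is Zariski dense in $\mathbf G_l^\circ$.

(2) Suppose $0\ne\chi\in\operatorname{Hom}(G_0,\mathbb R)$. By Lemma 1, $\chi$ factors through some $(G_k)_0$. Apply (1) to
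$$\tau(g)=\exp(\chi(g)M),\qquad M=\begin{pmatrix}0&1&0\\0&0&0\\0&0&1\end{pmatrix}.$$
It follows that $\mathbb RM$ is an algebraic Lie algebra. But it does not contain the semisimple part of $M$, contradicting (F1). ∎

**Lemma 3.** *If $G$ satisfies (a) and (b), then $\eta_G$ is a closed embedding and $(\mathbf A(G),G)$ is admissible.*

*Proof.* The closed embedding in (a) factors continuously through $\eta_G$, whose target is Hausdorff. So $\eta_G$ is a closed embedding.

Each algebraic quotient $\mathbf G_k$ of the hull is the Zariski closure of $\rho(G)$ for a representation $\rho$. We must show that $\rho(G)$ is open in $\mathbf G_k(\mathbb R)$.

By (F3) and (F4), $\rho$ factors through a Lie quotient $H$ with finitely many components. The quotient of $H$ by the closure of the image of $G_0$ is a Lie quotient of the profinite group $G/G_0$, hence finite. So $G_0$ has dense image in $H_0$, and $\operatorname{Hom}(H_0,\mathbb R)=0$.

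Let $K$ be a maximal compact subgroup of $H_0$. A linear form on $\mathfrak h$ that vanishes on $\mathfrak k+[\mathfrak h,\mathfrak h]$ defines a closed left-invariant 1-form on $H_0$ whose restriction to $K$ is zero. As $K$ is a deformation retract of $H_0$, this form is exact. Its primitive vanishing at $1$ is a homomorphism $H_0\to\mathbb R$, so the form is zero.

Thus $\mathfrak h=\mathfrak k+[\mathfrak h,\mathfrak h]$, and $d\rho(\mathfrak h)$ is algebraic by (F1). Since $H$ has finitely many components, $d\rho(\mathfrak h)=\mathfrak g_k$. ∎

## 4. A covering group

Fix an admissible pair $(\mathbf G,G)$. By Lemma 1, $\operatorname{Hom}((G_k)_0,\mathbb R)=0$. Hence $\mathbf G_k^\circ$ has no nontrivial real morphism to $\mathbb G_a$ or $\mathbb G_m$, and its abelianization is an anisotropic torus. Its solvable radical therefore has the form
$$\mathbf R_k=\mathbf N_k\rtimes\mathbf T_k,$$
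where $\mathbf N_k$ is unipotent, $\mathfrak n_k\subseteq[\mathfrak g_k,\mathfrak g_k]$, and $\mathbf T_k$ is an anisotropic torus. Thus $\mathbf T_k(\mathbb R)$ is compact and connected, and
$$\mathbf T_k(\mathbb C)=\mathbf T_k(\mathbb R)\times\exp(i\mathfrak t_k),$$
where the second factor is a vector group.

Choose a Levi decomposition $\mathfrak g=\mathfrak r\rtimes\mathfrak s$ with $\mathfrak s=\prod_{j\in J}\mathfrak s^j$. The images of $\mathfrak r$ and $\mathfrak s$ in $\mathfrak g_k$ are a solvable ideal and a semisimple subalgebra, with sum $\mathfrak g_k$. So they are the radical $\mathfrak r_k$ and a Levi subalgebra.

Let $J_k\subseteq J$ be the finite set of factors that survive in $\mathfrak g_k$, and put $\mathbf S_k=\prod_{j\in J_k}\mathbf S^j$. By (F2) there are compatible morphisms $\sigma_k:\mathbf S_k\to\mathbf G_k$. Define
$$\widetilde{\mathbf G}_k=\mathbf R_k\rtimes\mathbf S_k,\qquad q_k:\widetilde{\mathbf G}_k\to\mathbf G_k^\circ,\quad q_k(r,s)=r\,\sigma_k(s).$$
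The morphism $q_k$ is surjective with finite central kernel. The group $\widetilde G_k:=\widetilde{\mathbf G}_k(\mathbb R)$ is connected, so $q_k(\widetilde G_k)=(G_k)_0$.

The groups $\mathbf R_k$, $\mathbf S_k$ and $\widetilde{\mathbf G}_k$ form inverse systems with surjective transition morphisms. In the limit we get
$$q:\widetilde{\mathbf G}=\mathbf R\rtimes\mathbf S\to\mathbf G,\qquad \widetilde G:=\widetilde{\mathbf G}(\mathbb R).$$
Since the $q_k$ have finite fibres, $q(\widetilde G)=G_0$. The restriction of $q$ to $S=\mathbf S(\mathbb R)$ is the map $\sigma$ of the introduction. Its kernel $D$ is central, because each $\ker\sigma_k$ is central.

From now on, kernels and preimages under $q$ and $q_k$ are taken in complex points.

**Lemma 4.** *Every representation of $\widetilde G_k$ extends to an algebraic representation of $\widetilde{\mathbf G}_k$. Consequently $\widetilde{\mathbf G}=\mathbf A(\widetilde G)$.*

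*Proof.* The ideal $\mathfrak n_k\subseteq\mathfrak r_k\cap[\mathfrak g_k,\mathfrak g_k]$ acts nilpotently in every representation of $\mathfrak g_k$. So a representation of $\widetilde G_k$ is regular on $\mathbf N_k(\mathbb R)$. It is regular on $\mathbf T_k(\mathbb R)$ because characters of a compact torus are algebraic. It is regular on $\mathbf S_k(\mathbb R)$ by (F2).

Multiplication $\mathbf N_k\times\mathbf T_k\times\mathbf S_k\to\widetilde{\mathbf G}_k$ is an isomorphism of real varieties, and $\widetilde G_k$ is Zariski dense. This gives the first assertion. The second follows from it and Lemma 1(2). ∎

Put $\widetilde X_k=\widetilde{\mathbf G}_k(\mathbb C)/\widetilde G_k$ and $\widetilde X=\varprojlim\widetilde X_k$. For a complex point $x$ of any real group scheme, write
$$\delta(x)=x\bar x^{-1}.$$
Then $\delta(x)=\delta(y)$ if and only if $y^{-1}x$ is real.

**Lemma 5.** *The spaces $\widetilde X_k$ and $\widetilde X$ are simply connected, and the natural map $\widetilde{\mathbf G}(\mathbb C)/\widetilde G\to\widetilde X$ is bijective.*

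*Proof.* We first show that
$$\mathfrak r_k\times\mathbf R_k(\mathbb R)\to\mathbf R_k(\mathbb C),\qquad(v,r)\mapsto\exp(iv)\,r\tag{1}$$
is a homeomorphism.

The group $E_k=\mathbf N_k(\mathbb C)\exp(i\mathfrak t_k)$ is a simply connected solvable real Lie group, and its adjoint operators have real eigenvalues. Its exponential map is therefore a diffeomorphism. The group is stable under complex conjugation, and its Lie algebra contains $i\mathfrak r_k$.

For $x\in\mathbf R_k(\mathbb C)$, the element $\delta(x)$ lies in $E_k$ and is inverted by conjugation. So $\delta(x)=\exp(2iv)$ for a unique $v\in\mathfrak r_k$, which depends continuously on $x$. Since $\delta(\exp(iv))=\exp(2iv)$, this is the unique $v$ for which $\exp(-iv)x$ is real. This proves the claim about (1).

It follows that $[s,v]\mapsto s\exp(iv)\widetilde G_k$ identifies $\widetilde X_k$ with the vector bundle
$$\mathbf S_k(\mathbb C)\times_{\mathbf S_k(\mathbb R)}\mathfrak r_k\ \longrightarrow\ Y_k:=\mathbf S_k(\mathbb C)/\mathbf S_k(\mathbb R).$$
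The homotopies $[s,v]\mapsto[s,tv]$, $0\le t\le1$, commute with the transition maps. So $\widetilde X_k$ deformation retracts onto $Y_k$, and $\widetilde X$ deformation retracts onto
$$Y=\prod_{j\in J}\mathbf S^j(\mathbb C)/\mathbf S^j(\mathbb R).$$
These spaces are simply connected by (F2).

The natural map is clearly injective. Given a point of $\widetilde X$, lift its image in $Y$ to some $s\in\mathbf S(\mathbb C)$. The components of the point are then $[s_k,v_k]$ for unique $v_k\in\mathfrak r_k$. By uniqueness the $v_k$ are compatible, so $(s_k\exp(iv_k))_k$ is a preimage. ∎

Now put
$$X=\mathbf G(\mathbb C)/G,\qquad X_k=\mathbf G_k(\mathbb C)/G_k,\qquad\Phi_k=q_k^{-1}(G_k)/\widetilde G_k.$$
The group $q_k^{-1}(G_k)$ has finitely many components, and its identity component is $\widetilde G_k$. So $\Phi_k$ is a finite group. Let $X_k^\circ$ be the component of the base point in $X_k$. Then $\widetilde X_k\to X_k^\circ$ is the universal covering, with group $\Phi_k$.

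**Proposition 6.** *For an admissible pair,*
$$\pi_1(X)\cong\varprojlim\Phi_k\cong q^{-1}(G)/\widetilde G.$$
*Moreover, the following are equivalent:*

1. *$\operatorname{res}$ is injective;*
2. *every $X_k$ is connected;*
3. *$\mathbf G(\mathbb C)=q(\widetilde{\mathbf G}(\mathbb C))\,G$;*
4. *$X$ is path connected.*

*Proof.* The continuous map $X\to\varprojlim X_k$ is injective because $G=\varprojlim G_k$. It is a topological embedding because
$$p_k^{-1}(V)\,G=p_k^{-1}(VG_k)$$
for every open $V\subseteq\mathbf G_k(\mathbb C)$.

The coverings $\widetilde X_k\to X_k^\circ$ are finite, so $\widetilde X\to\varprojlim X_k^\circ$ is onto. By Lemma 5,
$$\varprojlim X_k^\circ=q(\widetilde{\mathbf G}(\mathbb C))\,G/G\subseteq X.\tag{2}$$

A loop at the base point of $X$ lifts uniquely to a path from the base point in each $\widetilde X_k$. By uniqueness these lifts are compatible, so they define a path in $\widetilde X$. Its endpoint is the image of the loop under the homomorphism
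$$\pi_1(X)\to\varprojlim\pi_1(X_k)=\varprojlim\Phi_k.$$
This homomorphism is surjective because $\widetilde X$ is path connected. It is injective because $\pi_1(\widetilde X)=1$. Finally, $\varprojlim\Phi_k$ is the fibre of $\widetilde X$ over the base point. By Lemma 5 this fibre is $q^{-1}(G)/\widetilde G$.

The Zariski closure of $G_k$ contains $\mathbf G_k^\circ$. So conditions 1 and 2 both say that every $G_k$ meets all components of $\mathbf G_k(\mathbb C)$. Formula (2) gives 2 ⇒ 3. Under condition 3, $X$ is a continuous image of $\widetilde X$, which gives 4. The maps $X\to X_k$ are onto, so 4 ⇒ 2. ∎

## 5. Reflexive Hopf algebras

**Proposition 7.** *For an admissible pair, $\operatorname{res}$ is bijective if and only if $X$ is simply connected, that is, if and only if*
$$\mathbf G(\mathbb C)=q(\widetilde{\mathbf G}(\mathbb C))\,G\qquad\text{and}\qquad q^{-1}(G)=\widetilde G.\tag{3}$$

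*Proof.* By Proposition 6 we may assume that $\operatorname{res}$ is injective. We must then show that it is surjective exactly when $q^{-1}(G)=\widetilde G$.

*Suppose that $\operatorname{res}$ is surjective.* Let $x\in q^{-1}(G)$ and put $g=q(x)$.

The indicator function of $(G_k)_0$ in $G_k$ pulls back to a representative function on $G$. It is the restriction of some $f\in\mathcal O(\mathbf G_l)$ with $l\ge k$. Since $f=1$ on $(G_l)_0$, we have $f=1$ on $\mathbf G_l^\circ(\mathbb C)$, which contains $g_l$. Thus $g_k\in(G_k)_0$ for every $k$, and so $g\in G_0=q(\widetilde G)$. After multiplying $x$ by an element of $\widetilde G$, we may assume that $q(x)=1$.

Fix $k$ and let $C=\widetilde G_k\cap\ker q_k$, a finite central subgroup. Choose an algebraic representation $\tau$ of $\widetilde{\mathbf G}_k$ whose kernel in complex points is exactly $C$. It defines a representation of $\widetilde G_k/C=(G_k)_0$. By Lemma 2(1), this extends to an algebraic representation $\tau'$ of some $\mathbf G_l^\circ$.

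The representation $\tau'\circ q_l$ and the pullback of $\tau$ agree on $\widetilde G_l$, hence on $\widetilde{\mathbf G}_l(\mathbb C)$. So
$$\tau(x_k)=\tau'(q_l(x_l))=1.$$
Therefore $x_k\in C$, and $x_k$ is real. As $k$ was arbitrary, $x\in\widetilde G$.

*Suppose that $q^{-1}(G)=\widetilde G$.* Let $\rho$ be a representation of $G$. It factors through some $G_k$. By Lemma 4, $\rho\circ q_k|_{\widetilde G_k}$ extends to an algebraic representation $\tilde\rho$ of $\widetilde{\mathbf G}_k$.

The finite groups $\Phi_l$ have trivial limit, so $\Phi_l\to\Phi_k$ is trivial for some $l\ge k$. Pull $\rho$ and $\tilde\rho$ back to level $l$. By the choice of $l$,
$$\tilde\rho(x)=\rho(q_l(x))\qquad\text{for all }x\in q_l^{-1}(G_l).$$
In particular $\tilde\rho$ kills $\ker q_l$. It descends to an algebraic representation $\rho^\circ$ of $\mathbf G_l^\circ$ that agrees with $\rho$ on $G_l\cap\mathbf G_l^\circ(\mathbb C)$.

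Each component of $\mathbf G_l(\mathbb C)$ contains some $g\in G_l$. On that component consider the regular map
$$hg\mapsto\rho^\circ(h)\rho(g),\qquad h\in\mathbf G_l^\circ(\mathbb C).$$
These maps are defined over $\mathbb R$, and together they extend $\rho$. So the matrix coefficients of $\rho$ lie in the image of $\operatorname{res}$. ∎

**Proof of Theorem B.** Put $\mathbf G=\operatorname{Spec}A'$ and $G=\mathbf G(\mathbb R)=\Gamma(A)$. By Lemma 1, $G$ is full. The algebra $A$ is reflexive exactly when $\operatorname{res}$ is bijective. By Lemma 2, this forces $\operatorname{Hom}(G_0,\mathbb R)=0$. Under that condition the pair is admissible, and Proposition 7 applies with $X=X_A$. ∎

**Proof of Theorem C(2).** Keep this notation and assume $\operatorname{Hom}(G_0,\mathbb R)=0$. Let $\mathbf G'=\mathbf A(G)$, and let $e:\mathbf G'\to\mathbf G$ correspond to $\varepsilon_A$. We must compute the kernel $F$ of $e$ on complex points.

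By Lemmas 1 and 3, both $(\mathbf G,G)$ and $(\mathbf G',G)$ are admissible. The map $e$ is the identity on $G$, and hence on the common Lie algebra $\mathfrak L(G)$.

Apply §4 to both pairs with the same $\mathfrak s$. By Lemma 1, $\mathbf R(\mathbb R)$ is the closed subgroup of $G$ generated by $\exp\mathfrak r$, and $\sigma$ is determined by its differential. So $\widetilde G$ and its map to $G$ are the same for both pairs. By Lemma 4, so is $\widetilde{\mathbf G}$. We obtain $q':\widetilde{\mathbf G}\to\mathbf G'$ with $eq'=q$. Since $\operatorname{res}$ is bijective for the hull, (3) holds for $q'$.

The group $F$ acts trivially on the complexified Lie algebra of $\mathbf G'$, because $e$ is injective on that Lie algebra. So $F$ centralizes the identity component of every algebraic quotient of $\mathbf G'$, and hence centralizes $q'(\widetilde{\mathbf G}(\mathbb C))$. Regard $G$ as a subgroup of $\mathbf G'(\mathbb C)$ and define
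$$\kappa:q^{-1}(G)\to F,\qquad\kappa(x)=q(x)\,q'(x)^{-1}.$$
Then $\kappa(xy)=q(x)\kappa(y)q'(x)^{-1}=\kappa(x)\kappa(y)$.

By (3), each $f\in F$ has the form $g\,q'(x)^{-1}$ with $g\in G$. Applying $e$ gives $g=q(x)$, so $\kappa$ is onto. Its kernel is $q'^{-1}(G)=\widetilde G$. By Proposition 6,
$$F\cong q^{-1}(G)/\widetilde G\cong\pi_1(X_A).\qquad∎$$

## 6. Central elements that come from $\mathrm{SL}_2$

In this section $\mathbf S$ is a simply connected real algebraic group with simple Lie algebra $\mathfrak s$. Choose a Cartan decomposition $\mathfrak s=\mathfrak k\oplus\mathfrak p$ and a maximal abelian subspace $\mathfrak a\subseteq\mathfrak p$. Let $\Sigma$ be the restricted root system. Let $Q\subseteq\mathfrak a$ be the lattice spanned by the coroots, and put
$$W=\{H\in\mathfrak a:\beta(H)\in\mathbb Z\text{ for all }\beta\in\Sigma\}.$$

Let $U\subseteq\mathbf S(\mathbb C)$ be the simply connected compact group with Lie algebra $\mathfrak u=\mathfrak k+i\mathfrak p$, and let $K=U\cap\mathbf S(\mathbb R)$. We use two standard facts on the simply connected symmetric space $U/K$ [He, Theorem V.6.7 and Chapter VII, §8]:
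$$U=K\exp(i\mathfrak a)K,\qquad\{H\in\mathfrak a:\exp(\pi iH)\in K\}=Q.\tag{4}$$
Conjugation inverts the elements of $\exp(i\mathfrak a)$, so such an element is real exactly when its square is $1$. Hence (4) also gives
$$\exp(\pi iH)=1\iff H\in2Q.\tag{5}$$

**Lemma 8.** *For a central element $z$ of $\mathbf S(\mathbb R)$, the following are equivalent:*

1. *$z\in\delta(\mathbf S(\mathbb C))$;*
2. *$z=\exp(\pi iH)$ for some $H\in Q\cap2W$;*
3. *$z=\varphi(-1)$ for some $\varphi\in\operatorname{Hom}(\mathrm{SL}_2(\mathbb R),\mathbf S(\mathbb R))$.*

*These elements form a group isomorphic to $(Q\cap2W)/2Q$, that is, to the subgroup of elements of order at most 2 in $W/Q$.*

*Proof.* By Zariski density, $z$ is central in $\mathbf S(\mathbb C)$. In particular $z\in U$.

1 ⇒ 2. This step follows Timashev [Ti, §3]. Let $y=z\bar y$. Write $y=u\exp(iw)$ with $u\in U$ and $w\in\mathfrak u$. Uniqueness of this polar decomposition gives $u=z\bar u$. By (4), $u=k\exp(ia)k'$ with $k,k'\in K$ and $a\in\mathfrak a$. Then $z=k\exp(2ia)k^{-1}$, so $z=\exp(2ia)$ by centrality.

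Write this as $z=\exp(\pi iH)$. Since $z\in K$, we have $H\in Q$. Since $\operatorname{Ad}z$ is trivial, $\beta(H)$ is even for every $\beta\in\Sigma$.

2 ⇒ 3. Let $\Delta$ be a base of the reduced root system $\Sigma'=\{\alpha\in\Sigma:2\alpha\notin\Sigma\}$. Its simple coroots form a basis of $Q$. By (5), we may assume that
$$H=\sum_{\alpha\in B}\alpha^\vee\qquad\text{for some }B\subseteq\Delta.$$

We claim that the roots in $B$ are pairwise orthogonal. Otherwise the subdiagram $B$ has a component with at least two vertices. This component is a tree, so it has at least two end vertices. Let $\beta$ be an end vertex and $\alpha$ its neighbour in $B$. Then $\beta(H)=2+\beta(\alpha^\vee)$ is even, which forces $\beta(\alpha^\vee)=-2$. So $\beta$ is the long end of a double bond. A connected Dynkin diagram has at most one such vertex, a contradiction.

Let $\alpha,\beta\in B$ be distinct. Neither $\alpha-\beta$ nor $2(\alpha-\beta)$ lies in $\Sigma'$, so $\alpha-\beta\notin\Sigma$. Reflecting in $\beta$ gives $\alpha+\beta\notin\Sigma$.

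For each $\alpha\in B$, choose a real $\mathfrak{sl}_2$-triple $(e_\alpha,\alpha^\vee,f_\alpha)$ with $e_\alpha,f_\alpha$ in the root spaces of $\alpha,-\alpha$. By the previous paragraph these triples commute. Their sum defines a homomorphism $\mathfrak{sl}_2(\mathbb R)\to\mathfrak s$ that sends $\operatorname{diag}(1,-1)$ to $H$. It integrates to a real morphism $\varphi:\mathrm{SL}_2\to\mathbf S$ with $\varphi(-1)=\exp(\pi iH)=z$.

3 ⇒ 1. By (F2), $\varphi$ is algebraic, and $\varphi(-1)=\delta(\varphi(\operatorname{diag}(i,-i)))$.

Finally, $\exp(\pi iH)$ is real and central for every $H\in Q\cap2W$. So the last assertion follows from (5). ∎

The group in Lemma 8 is as follows.

| Type of $\Sigma$ | Group |
|---|---|
| empty, $A_{2n}$, $BC_n$, $E_6$, $E_8$, $F_4$, $G_2$ | trivial |
| $A_{2n-1}$, $B_n$, $C_n$, $D_{2n+1}$, $E_7$ | $\mathbb Z/2$ |
| $D_{2n}$ | $(\mathbb Z/2)^2$ |

## 7. Reflexive groups

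We return to $\mathbf S=\prod_j\mathbf S^j$ and $S=\mathbf S(\mathbb R)$. Applying Lemma 8 in each factor gives
$$P=Z(S)\cap\delta(\mathbf S(\mathbb C)).\tag{6}$$

**Proof of Theorem C(1).** Let $G$ satisfy (a) and (b), and put $\mathbf G=\mathbf A(G)$. By Lemma 3, $\eta_G$ is a closed embedding and $(\mathbf G,G)$ is admissible. The map $\operatorname{res}$ is bijective by the definition of the hull, so (3) holds.

*Step 1: the coset space.* By (3), $q$ induces a bijection $\widetilde{\mathbf G}(\mathbb C)/\widetilde G\to\mathbf G(\mathbb C)/G$. The map $\delta$ is injective on $\widetilde{\mathbf G}(\mathbb C)/\widetilde G$. Moreover, $q(x)$ is real exactly when $\delta(x)\in\ker q$. Hence $\mathbf G(\mathbb R)/G$ is in bijection with
$$\Omega=\ker q\cap\delta(\widetilde{\mathbf G}(\mathbb C)).$$

*Step 2: $\Omega=D\cap P$.* The inclusion $D\cap P\subseteq\Omega$ follows from (6).

Conversely, let $z=(r,s)\in\Omega$. By (3), $\ker q\subseteq\widetilde G$, so $z$ is real. The connected group $\mathbf S_k$ acts trivially on the torus $\mathbf R_k/\mathbf N_k$. So there is a real morphism
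$$\widetilde{\mathbf G}_k\to\mathbf R_k/\mathbf N_k\cong\mathbf T_k$$
with kernel $\mathbf N_k\rtimes\mathbf S_k$. It sends $z_k$ into $\delta(\mathbf T_k(\mathbb C))=\exp(i\mathfrak t_k)$, which is torsion-free. Since $z_k\in\ker q_k$ has finite order, $r_k\in\mathbf N_k(\mathbb C)$.

Also $r_k=\sigma_k(s_k)^{-1}$ lies in the finite group $\mathbf R_k(\mathbb C)\cap\sigma_k(\mathbf S_k(\mathbb C))$. A unipotent element of finite order is trivial, so $r_k=1$ for all $k$. Thus $z=s\in D$. Projecting to $\mathbf S$ shows that $s\in\delta(\mathbf S(\mathbb C))$, so $s\in P$ by (6).

*Step 3: (c) implies $D\cap P=1$.* Suppose $1\ne z=\varphi(-1)\in D\cap P$. Then $\sigma\varphi$ factors through a homomorphism $\psi:\mathrm{PSL}_2(\mathbb R)\to G$. Choose $j$ with $z^j\ne1$ and a faithful representation $\tau$ of $\mathbf S^j$. Let $\pi$ be the composite of $d\tau$ with
$$\mathfrak g\to\mathfrak g/\mathfrak r\cong\mathfrak s\to\mathfrak s^j.$$
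The representation of $\mathrm{SL}_2(\mathbb R)$ that integrates $\pi\circ\mathfrak L(\psi)$ sends $-1$ to $\tau(z^j)\ne1$. So (c) fails.

*Step 4: $D\cap P=1$ implies (c).* Let $\psi$ and $\pi$ be as in (c). Identify the Lie algebra of $\widetilde{\mathbf G}$ with $\mathfrak g$ through $q$. By (F2), applied at each level, $\mathfrak L(\psi)$ integrates to a real morphism $\varphi:\mathrm{SL}_2\to\widetilde{\mathbf G}$.

On $\mathrm{SL}_2(\mathbb R)$, the map $q\varphi$ is the pullback of $\psi$, so $q\varphi(-1)=1$. Also $\varphi(-1)=\delta(\varphi(\operatorname{diag}(i,-i)))$. Hence $\varphi(-1)\in\Omega$, and $\varphi(-1)=1$ by Step 2.

By continuity, $\pi$ factors through some $\mathfrak g_k$. Since $\mathrm{SL}_2$ is perfect, $\varphi_k$ takes values in $\mathbf N_k\rtimes\mathbf S_k$. The complex points of this group are simply connected. So the restriction of $\pi_{\mathbb C}$ to its Lie algebra integrates to a representation $\Pi$. Then $\Pi\circ\varphi_k$ integrates $\pi\circ\mathfrak L(\psi)$ and kills $-1$. So (c) holds. ∎

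**Proof of Theorem A.** Suppose that $G$ is reflexive. Then $G=\mathbf G(\mathbb R)$ for $\mathbf G=\mathbf A(G)$, and $\operatorname{res}$ is bijective. Lemma 1 gives (a), Lemma 2 gives (b), and Theorem C(1) then gives (c).

Conversely, if (a), (b) and (c) hold, Theorem C(1) shows that $\eta_G$ is a surjective closed embedding. ∎

## 8. Examples and complements

**Lie groups.** The groups $\mathbb R^n\rtimes\mathrm{SO}(n)$ and $\mathbb R^n\rtimes\mathrm{SL}_n(\mathbb R)$ are reflexive for $n\ge2$. They satisfy (a) and (b), with $P=1$ in the first case and $D=1$ in the second. A connected simple Lie group with trivial centre has $D=Z(S)$. So it is reflexive exactly when its restricted root system is in the first row of the table in §6.

Every compact group is a limit of reflexive Lie quotients. This fails for reflexive groups in general.

**Proposition 9.** *There is a nontrivial connected metrizable reflexive group none of whose nontrivial Lie quotients is reflexive.*

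*Proof.* For $n\ge1$ let $S^n=\mathrm{SU}(2^{n-1},2^{n-1})$. This is the group of real points of a simply connected algebraic group. Its centre consists of the scalar $2^n$-th roots of unity. The diagonal embedding of $\mathrm{SU}(1,1)\cong\mathrm{SL}_2(\mathbb R)$ shows that $-1\in S^n$ satisfies the conditions of Lemma 8. Put
$$S=\prod_{n\ge1}S^n,\qquad D=\{(\zeta_n)\in Z(S):\zeta_{n+1}^2=\zeta_n\text{ for all }n\},\qquad G=S/D.$$
The group $D$ is isomorphic to the additive group of 2-adic integers.

Let $D_N$ be the projection of $D$ to the first $N$ factors. Then $G$ is the inverse limit of the groups $(S^1\times\dots\times S^N)/D_N$. Each of these is open in the real points of a linear algebraic group. So the connected metrizable group $G$ satisfies (a). It satisfies (b) because $\operatorname{Hom}(S,\mathbb R)=0$.

The map $\sigma$ is the quotient map $S\to G$. Since $D$ is torsion-free and $P$ has exponent 2, we have $D\cap P=1$. By Theorem C(1), $G$ is reflexive.

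Let $L$ be a nontrivial Lie quotient of $G$. The map $S\to L$ factors through a finite subproduct. Let $I$ be the finite nonempty set of indices whose factors it does not kill. Then
$$L=\Big(\prod_{n\in I}S^n\Big)\Big/Z,$$
where $Z$ is a finite central subgroup containing the projection of $D$. In particular, $L$ satisfies (a) and (b).

Let $m=\max I$, and choose $(\zeta_n)\in D$ with $\zeta_m=-1$. Then $\zeta_n=1$ for $n<m$, so $(1,\dots,1,-1)\in Z$. This is a nontrivial element of the group $P$ attached to $L$. By Theorem C(1), $L$ is not reflexive. ∎

Finally, the Hofmann–Kramer observation for compact abelian groups extends to all topological groups.

**Proposition 10.** *The map $G\to\Gamma(\mathbb C[G])$ is an isomorphism of topological groups if and only if $G$ is profinite.*

*Proof.* The complex representative functions form the algebra $\mathbb C\otimes R(G)$. So the map is the composite $G\to\mathbf G(\mathbb R)\subseteq\mathbf G(\mathbb C)$, where $\mathbf G=\mathbf A(G)$.

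If it is an isomorphism, surjectivity of the $p_k$ gives $\mathbf G_k(\mathbb C)=\mathbf G_k(\mathbb R)$ for all $k$. So every $\mathbf G_k$ is finite, and $G$ is profinite.

Conversely, all representations of a profinite group have finite image. Its hull is therefore the limit of its finite quotients, and $\mathbf G(\mathbb C)=G$. ∎
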